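# Complete switching of a driven molecular magnet by a weak field in nearly optimal time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how quickly a weak variable field can reverse an entire anisotropy well of a classical molecular magnet held in a static transverse field. We construct a field of amplitude $\varepsilon$ that exchanges the two wells, apart from a set of vanishing measure, in time $\varepsilon^{-4/3-o(1)}$. We also prove that no field of this amplitude, whatever its spectrum and polarization, can remove a fixed fraction of a well in a time shorter than $c\,\varepsilon^{-4/3}$. Switching can therefore be made almost certain, and its optimal time exponent is $4/3$.

## I. Introduction

Molecular magnets such as Mn$_{12}$ and Fe$_8$ combine a large spin with a uniaxial anisotropy barrier. When many levels are populated, the spin is described classically, and a sample is an ensemble of points spread over a well.

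Chotorlishvili, Schwab and Berakdar [1] studied such a magnet in a static transverse field. They argued that a monochromatic field switches the states close to the separatrix chaotically, with probability $1/2$. Deeper states stay on regular orbits and do not switch.

More is known for a single spin that starts at an energy minimum. Without damping or a static field, an optimal frequency sweep of amplitude $\varepsilon$ reverses it in a time of order $1/\varepsilon$ [2]. Pulses of least energy were found in [3,4]. A linear sweep needs a time of order $\varepsilon^{-4/3}$ because of the threshold for autoresonant capture [2,5]. That exponent describes one waveform acting on one trajectory and is not a speed limit. For ensembles, approximate controllability has been proved for mechanical Liouville equations when the controls may be large [6]. Bounds based on phase-space flux or displacement energy (see [7]) give only a time of order $1/\varepsilon$.

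In this work we show that one weak waveform reverses almost every state of both wells in the model of [1], and we find the exponent of the shortest possible time. We know of no earlier proof of either statement.

Several ingredients are borrowed. Displacing phase space with moving resonances ("buckets") is due to Symon and Sessler [8], and transport by many chirped buckets appears in [9]. Slow cycles through a separatrix are known to permute energy shells [10,11]. Rudin–Shapiro signs keep the peak of a multitone signal small [12]. The time scale $\varepsilon^{-2/3}$ behind the lower bound is that of Dupree's resonance broadening [13].

## II. Model

Let $\mathbf S=(x,y,z)$ be the unit spin, with canonical coordinates $z$ and the azimuth $\varphi$. In the units of [1],

$$H=H_0+\mathbf b(t)\cdot\mathbf S,\qquad H_0=-\tfrac{\lambda}{2}z^2+x, \tag{1}$$

where $\lambda>1$ is fixed. The flow $\Psi_t$ preserves the measure $|\cdot|=\text{area}/2\pi$. The separatrix $H_0=-1$ is a figure eight through the saddle $x=-1$. It bounds two wells $W_\pm$, with $\pm z>0$ and measure $A$ each, and an outer region $O$. We write $\triangle$ for the symmetric difference of sets.

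**Result A.** Fix $\gamma>0$. For every sufficiently small $\varepsilon$ there is a field in the $x$–$y$ plane, with $|\mathbf b|\le\varepsilon$ and duration $T\le\varepsilon^{-4/3-\gamma}$, such that

$$|\Psi_T(W_+)\triangle W_-|+|\Psi_T(W_-)\triangle W_+|\le \frac{C}{\ln(1/\varepsilon)}. \tag{2}$$

**Result B.** Fix $0<\beta<1$. If any square-integrable field, of any polarization, removes measure $\beta A$ from $W_+$ in time $T$, then

$$Q:=\int_0^T|\mathbf b|^2dt\ \ge\ c\,(1+T)^{-1/2},\qquad c=c(\lambda,\beta)>0. \tag{3}$$

In particular, $|\mathbf b|\le\varepsilon$ forces $T\ge c'\varepsilon^{-4/3}$ for small $\varepsilon$.

For Result A we work with

$$H_h=H_0+h_1(t)\,x+h_2(t)\,z .$$

This is (1) viewed in a frame rotated by the angle $\alpha$ about the easy axis, when the laboratory field is

$$\mathbf b=(1+h_1)(\cos\alpha,\sin\alpha,0)-(1,0,0),\qquad \dot\alpha=-h_2. \tag{4}$$

It is therefore enough to keep $h_1$ and $\int h_2\,dt$ small. The symmetry $(x,y,z)\mapsto(x,-y,-z)$ exchanges the wells and changes the sign of $h_2$.

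We estimate errors through area preservation. If $X_t$ is a moving domain, the image of the initial domain differs from the final one by at most the integrated absolute flux across $\partial X_t$. We call this quantity the *leak*. For a boundary $I=f(\theta,t)$ in canonical coordinates it is

$$\frac1{2\pi}\iint\big|f_t+\dot\theta f_\theta-\dot I\big|\,d\theta\,dt. \tag{5}$$

If the domain is redefined abruptly, we add the measure of the change. Errors of successive operations add.

We may assume $\gamma\le1/10$. Put

$$L=\ln(1/\varepsilon),\qquad m=\lceil e^{\sqrt L}\rceil,\qquad \eta=L^{-2},\qquad \mu=\varepsilon^{\gamma/20}.$$

The notation $X\lesssim Y$ means $|X|\le Cm^CY$, where $C$ is independent of $\varepsilon$ but may depend on the order of a derivative. Every positive power of $\mu$ overcomes such a factor. The symbol $O(\cdot)$ hides only constants.

## III. Autonomous system: Action variables

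On an orbit $H_0=E<-1$,

$$\dot z^2=1-z^2-(E+\lambda z^2/2)^2=\tfrac{\lambda^2}{4}(z_1^2-z^2)(z^2-z_2^2),\qquad z_1>z_2>0.$$

As in [1], $z=\pm z_1\,\mathrm{dn}(\lambda z_1t/2)$, with squared modulus $1-z_2^2/z_1^2$. In terms of the arithmetic–geometric mean $M$, the frequency is

$$\Omega=\lambda M(z_1,z_2)=M\Big(\sqrt{\lambda|E|-1+\lambda\sqrt{E^2-1}},\ \sqrt{2\lambda\sqrt{E^2-1}}\Big).$$

We label an orbit by its *depth* $I$, the measure between it and the separatrix, and we denote the angle variable by $\theta$. Both arguments of $M$ increase with $|E|$, so $\Omega'(I)>0$. With $\nu$ the elliptic nome,

$$z=\pm\frac{\Omega}{\lambda}\Big[1+4\sum_{k\ge1}\frac{\nu^k}{1+\nu^{2k}}\cos k\theta\Big].$$

Let $v=4\Omega\nu/[\lambda(1+\nu^2)]$ be the amplitude of the first harmonic.

The period $\Pi=2\pi/\Omega$ diverges logarithmically at the separatrix, where $-I\Pi'\to(\lambda-1)^{-1/2}$. Thus throughout a well

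$$c\le-I\,\Pi'(I)\le C,\qquad c\,[1+\ln(A/I)]\le\Pi\le C\,[1+\ln(A/I)]. \tag{6}$$

Let $J$ be the measure of the disc that an orbit bounds on the side away from the separatrix. We consider orbits with $I\ge\varepsilon^2$ and $J\ge\eta A/2$. For $h=0$, in either well,

$$(I\partial_I)^i\partial_\theta^kz\lesssim1,\qquad (I\partial_I)^i\Omega\lesssim1,\qquad \Omega,\ I\Omega',\ v\gtrsim1. \tag{7}$$

For small constant $h$, in each of the three regions, $\Omega\gtrsim1$ and

$$\partial_{J,h}\mathbf S(J,\theta,h),\quad \partial_{J,h}\Omega(J,h),\quad \partial_h\theta\big|_{\mathbf S}\ \lesssim\ 1/I. \tag{8}$$

The lower bounds in (7) follow from (6) and from $\nu\ge c\sqrt J$.

For the upper bounds, take Morse coordinates near the saddle, smooth in $h$, in which $H_h-H_h(\text{saddle})=\xi\xi'$. On an orbit with $|\xi\xi'|=e^\ell$, put $w=\ln|\xi|$. Up to sign, $dt/dw$ is the smooth, nonzero density of the area form. This density and $\xi,\xi'$ have bounded derivatives of all orders in $(\ell,w,h)$, and $w$ ranges over an interval of length $O(L)$. The rest of the orbit takes a bounded time and depends smoothly on the energy and on $h$.

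Hence $\Pi$ and $\mathbf S(\ell,\theta,h)$ have derivatives bounded by powers of $L$. Since $dI=\Pi e^\ell d\ell/2\pi$, the operators $I\partial_I$ and $\partial_\ell$ agree up to such factors. A derivative of $\ell$ or $w$ with respect to $h$ at fixed spin is $\lesssim1/I$, and so is that of $\ell$ at fixed $J$. Near the centre of a region the variables are smooth in $\sqrt J$, so derivatives cost powers of $1/\eta$. This proves (7) and (8).

## IV. Lower limit on the switching time

Choose a smooth function $G$ with values in $[0,1]$ that vanishes outside $W_+$ and depends only on $I$ inside it. Let $G=0$ for $I\le\beta A/4$ and $G=1$ for $I\ge\beta A/2$. The hypothesis of Result B gives

$$\int|G\circ\Psi_T-G|\ \ge\ \beta A/2. \tag{9}$$

Call a time interval $V$ of length $t$ *bad* for a trajectory if $G$ changes by more than $2/t$ between its ends. Intervals with $t\le2$ are never bad. With $Q_V=\int_V|\mathbf b|^2$, we claim that

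$$\big|\{\text{trajectories for which }V\text{ is bad}\}\big|\le Ct^2Q_V. \tag{10}$$

We may take $V=[0,t]$ with $t>2$. We may also suppose that $t^2Q_V$ is smaller than a fixed constant, since otherwise (10) is trivial. Then $\int_V|\mathbf b|\le(tQ_V)^{1/2}$ is small. As $|\dot H_0|\le C|\mathbf b|$, any trajectory on which $G$ changes stays in the annulus $\beta A/8\le I\le3\beta A/4$. There the action–angle variables are smooth, $\Omega'\ge c$, and

$$\dot I=\sum_{k\ne0}\mathbf b\cdot\mathbf a_k(I)e^{ik\theta},\qquad \dot\theta=\Omega(I)+O(|\mathbf b|),$$

with rapidly decreasing coefficients $\mathbf a_k$.

If $V$ is bad, there is a first time $t_1$ at which $|I-I_0|=c_1/t$. Up to this time both $I$ and $\psi(t')=\theta-\theta_0-\Omega(I_0)t'$ have total variation $O(1)$. The factor $\mathbf a_k(I)e^{ik\psi}$ therefore has supremum and total variation $O(k^{-2})$. Integrating $\dot I$ by parts on $[0,t_1]$ gives

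$$\frac{c_1}{t}\le C\sum_{k\neq0}k^{-2}B\big(k\Omega(I_0)\big),\qquad B(\omega)=\sup_{t'\le t}\Big|\int_0^{t'}\mathbf b\,e^{i\omega t''}dt''\Big|.$$

The Carleson–Hunt theorem on the line [14] states that $\int B^2d\omega\le C\int_V|\mathbf b|^2$. Since $\Omega'\ge c$, the sum above has norm at most $CQ_V^{1/2}$ in $L^2(dI_0\,d\theta_0)$. Chebyshev's inequality gives (10).

Now divide $[0,T]$ into $n$ equal intervals. For each trajectory, bisect bad intervals repeatedly until none remain. The original intervals that are not bad contribute at most $2n^2/T$ to the change of $G$. Every other final interval is half of a bad interval $V$, and the two halves of $V$ contribute at most $8/|V|$. Integrating over trajectories and using (10),

$$\int|G\circ\Psi_T-G|\le\frac{4n^2}{T}+C\sum_V|V|\,Q_V\le\frac{4n^2}{T}+2C\,\frac{T}{n}\,Q. \tag{11}$$

The sum runs over all dyadic subintervals, and the $Q_V$ of each generation add up to $Q$.

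For $T$ larger than a constant, take $n=\lfloor(\beta AT)^{1/2}/4\rfloor$. Then (9) and (11) give $Q\ge cT^{-1/2}$. A shorter pulse can be extended by zero field, which keeps the wells invariant. This proves Result B.

## V. Exchange of thin layers at the separatrix

We now turn to Result A. By the *top layer* of thickness $s$ in a well we mean the set $0<I<s$. In this section $\varepsilon^{4/3-\gamma}\le s\le m\varepsilon^{4/3-\gamma}$.

The measures $A_\pm(h)$ of the wells are smooth in $h$. At $h=0$,

$$\frac{\partial A_\pm}{\partial h_1}=-\frac1{2\pi}\int(1+x)\,dt,\qquad \frac{\partial A_\pm}{\partial h_2}=\mp\frac1{2\pi}\int|z|\,dt,$$

where the integrals follow one loop of the separatrix. Both integrals are positive, so $(A_+,A_-)$ can serve as coordinates in place of $h$. We traverse the triangle

$$(A,A)\to(A-s,A)\to(A,A-s)\to(A,A), \tag{12}$$

using on each side a smooth ramp of duration $1/\mu$ that starts and ends at rest. Then $h=O(s)$, $\dot h=O(\mu s)$ and $\ddot h=O(\mu^2s)$.

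Consider a frozen orbit with constant $J=J_0\ge\eta A/2$ whose depth stays at least $\eta s$ during one side. The equations of motion are

$$\dot J=\dot h\cdot\Lambda,\qquad \dot\theta=\Omega+\dot h\cdot\partial_h\theta,\qquad \Lambda=\pm\frac{\partial_hH_h-\langle\partial_hH_h\rangle}{\Omega},$$

where the brackets denote the mean over $\theta$. Let $Y$ be the zero-mean primitive in $\theta$ of $\Lambda(J_0,\theta,h)$, and take the curve $J=J_0+\dot h\cdot Y/\Omega$. The first-order terms in (5) cancel. By (8), the remaining integrand is $\lesssim|\ddot h|+|\dot h|^2/(\eta s)$. The leak is thus $\lesssim\mu s$, which is $o(\eta s)$. At both ends of the side the curve coincides with the frozen orbit.

It follows that three discs are carried along the whole triangle. These are a disc of measure $A-s-\eta s$ in each well and a disc of measure $|O|-\eta s$ in the outer region. Up to measure $O(\eta s)$, their complement initially consists of the two top layers. On each side of the triangle one region keeps its measure, so its orbit at depth $\eta s$ is also carried along. Area preservation then determines where both layers go.

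1. On the first side $W_-$ keeps its layer. The layer from $W_+$ must fill the space newly added to $O$.
2. On the second side $O$ keeps that layer. The layer from $W_-$ must fill the space added to $W_+$.
3. On the third side $W_+$ keeps its new layer. The layer stored in $O$ must fill the space added to $W_-$.

Thus the **loop** (12) exchanges the two top layers. It also preserves each set $\{I>d\}$ with $s\le d\le(1-\eta)A$, in each well. Each statement holds with error $O(\eta s)$. During the loop,

$$|h_1|+\Big|\int h_2\,dt\Big|=O(s/\mu)=o(\varepsilon). \tag{13}$$

By symmetry, the loop with the opposite sign of $h_2$ has the same properties.

## VI. Dynamics far from the separatrix: The moving comb

Let $\varepsilon^{4/3-\gamma}\le s\le A/m$ and $s\le r\le\min\{ms,(1-\eta)A\}$. We construct an operation, called a **push**, which does the following in both wells:

- it carries the top layer of thickness $s$ to $r-s<I<r$;
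- it preserves the well and each set $\{I>d\}$ with $r\le d\le(1-\eta)A$.

Each error will be $O(\eta s)$. We discard two margins and follow a slice $d_1<I<d_2$, which initially is $\eta s<I<(1-\eta)s$. It is moved by repeated *sweeps* of a frequency comb.

### The field

Put

$$\delta=\varepsilon^{2/3}s^{-1/2}\le\mu^{10},\qquad \Gamma=\mu^{1/2},\qquad N=\lceil m^{-2}\delta^{-1}\rceil .$$

During a sweep $h_1=0$ and

$$h_2=s\mu^2\delta^2U,\qquad U=\sum_jr_j\,a(\omega_j)\cos j\tau, \tag{14}$$

$$\dot\tau=\delta\sigma,\qquad \frac{d\sigma}{d\tau}=-\Gamma\mu^2\delta,\qquad \sigma(0)=1,\qquad \omega_j=j\delta\sigma .$$

The sum contains $N$ consecutive integers $j$. The envelope is $a(\omega)=2s\Omega'/v$, evaluated on the orbit of frequency $\omega$. The $r_j=\pm1$ are the Rudin–Shapiro signs, for which the sum of the first $n$ terms $r_je^{ij\tau}$ is $O(\sqrt n)$ uniformly in $\tau$ [12].

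Let $I_j(\sigma)$ be the resonant depth, defined by $\Omega(I_j)=\omega_j$. By (6), the comb occupies a depth interval of length $O(sL^2/m)=o(\eta s)$. We switch it on with its deepest resonance at $d_2+\eta s/2$, to within one spacing. We switch it off when its shallowest resonance reaches $d_1-\eta s/2$.

Over this range $\Omega$ changes by a factor $1+o(1)$. Indeed, the range lies in an interval $[d,d+s]$ with $d\ge\eta s/2$, on which $\Pi$ changes by at most $C\ln(1+s/d)$. If $d\ge\sqrt s$, this is $o(1)$. Otherwise it is $O(\ln L)$, while $\Pi\ge c\sqrt L$. Hence $\sigma=1-o(1)$, and a sweep lasts a time $\lesssim(\Gamma\mu^2\delta^2)^{-1}$.

Summation by parts and (7) show that $U$ and its $\sigma$-derivatives are $\lesssim\delta^{-1/2}$. Integrating (14) by parts in $\tau$ and summing in the same way,

$$|h_2|+\Big|\int h_2\,dt\Big|\lesssim s\mu^2\delta^{3/2}=\mu^2\varepsilon s^{1/4}. \tag{15}$$

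Both quantities are therefore $o(\varepsilon)$. The equations of motion are

$$\dot I=h_2z_\theta,\qquad \dot\theta=\Omega-h_2z_I .$$

Nothing below depends on the overall sign of $h_2$, so the analysis covers both wells.

### Nonresonant orbits

Suppose that $\mu^2s\le d\le(1-\eta)A$ and that, during part of a sweep,

$$|k\Omega(d)-\omega_j|\ge\mu^2\quad\text{for all integers }k\text{ and all tones }j. \tag{16}$$

Take the curve $I=d+f$, where $f$ is the Fourier-series solution of $(\partial_t+\Omega\partial_\theta)f=h_2z_\theta$ at $I=d$ with $\sigma$ frozen. Because $\delta\ll\mu^2$, each factor $(k\Omega-\omega_j)^{-1}$ is monotone in $j$. Summation by parts gives

$$f,\ f_\theta\lesssim s\delta^{3/2},\qquad f_\sigma\lesssim\mu^{-2}s\delta^{3/2}.$$

By (7), the integrand of (5) is $\lesssim s\delta^3\mu^{-2}+|\dot\sigma f_\sigma|$. The leak through $I=d$, including the corrections at the two ends, is therefore $\lesssim\mu^5s$.

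This applies throughout a sweep to every $d\ge r$. It applies to the two edges of the slice whenever the nearest tone is at least $\mu^2$ away in frequency. Harmonics $k\ne1$ cannot resonate with those edges, because $\Omega$ varies only by a factor $1+o(1)$.

It also keeps each well closed. Split the sweep into $O(L^3)$ parts, in each of which all tones lie within $L^{-3}$ of one frequency $\omega\ge c/L$. As $d$ runs over $[\mu^2s,2\mu^2s]$, Eq. (6) shows that $\omega/\Omega(d)$ changes by at least $c/L$. For some such $d$, the distance from $\omega$ to the multiples of $\Omega(d)$ is at least $cL^{-2}$, and (16) holds. We use this orbit as a barrier during that part. The layer above it has measure at most $2\mu^2s$, so the well is preserved with error $\lesssim\mu^2s$ per sweep.

### The Hamiltonian near one tone

Put $I=I_j+s\delta P$ and $\theta=q+j\tau$, and use $\tau$ as time. The Hamiltonian becomes

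$$K=\frac1\sigma\Big[\int_0^P\frac{\Omega(I_j+s\delta P')-\omega_j}{\delta}\,dP'-\mu^2Uz\Big]-\kappa\Gamma\mu^2g\,q,$$

where

$$\kappa=\frac{s\Omega'(I_j)}{\sigma},\qquad g=\frac{\omega_j}{(s\Omega'(I_j))^2}.$$

The functions $\kappa^{\pm1}$, $g^{\pm1}$ and their $\sigma$-derivatives are $\lesssim1$. Neighbouring resonances lie at $P\simeq\pm1/\kappa$. The Hamiltonian is $2\pi$-periodic in $\tau$ at fixed $\sigma$.

At $P=0$, only tone $j$ and the first harmonic of $z$ contribute to the $\tau$-mean of $Uz/\sigma$. By the choice of $a(\omega)$ this mean is $\pm\kappa\cos q$. Shifting $q$ by $\pi$ if necessary makes the sign positive.

Let $F(q,\tau,\sigma)$ be the zero-mean primitive in $\tau$ of the oscillating part of $Uz/\sigma$ at $P=0$. Its terms are proportional to $e^{i(kq+l\tau)}/l$, where $l=kj\pm j'\ne0$ and $j'$ is a tone. For each $k$ the sum of $1/|l|$ is $O(\ln N)$. Hence $F$ and its derivatives in $q$ and $\sigma$ are $\lesssim1$. The canonical substitution $P\to P+\mu^2F_q$ gives

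$$K=\kappa\Big[\frac{P^2}{2}-\mu^2\cos q-\Gamma\mu^2g\,q\Big]+\kappa\mu^2PF_q+R,\qquad R\lesssim\mu^4. \tag{17}$$

The bound holds for $|P|\lesssim1$ and for all derivatives in $(P,q,\sigma)$. It covers four contributions:

- the term $\kappa\mu^4F_q^2/2$;
- the anharmonicity, which is $\lesssim\delta$;
- the $P$-dependence of $\mu^2Uz$, which is $\lesssim\mu^2\delta^{1/2}$;
- the slow term $\mu^2F_\sigma\,d\sigma/d\tau$.

We now write $P=\mu p$ and count measure in units of $s\delta\mu$. We also put $\rho=\mu^{1/10}$.

### The buckets keep their contents

For $|p|\le3$, Eq. (17) gives the Hamiltonian

$$\mu\kappa\,\mathcal E+\mu^2R_1,\qquad \mathcal E=\frac{p^2}{2}-\cos q-\Gamma gq,\qquad R_1\lesssim1.$$

This is the standard form for averaging over one fast phase [15]. At each step we use the zero-mean primitive in $\tau$ of the oscillating part as a generating function. The new oscillating part is smaller by a factor $\lesssim\mu$. Only derivatives in $(p,q,\sigma)$ occur, so the high harmonics in $\tau$ cost nothing.

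Choose $n_0$, depending only on $\gamma$, such that $\mu^{n_0}\le\Gamma^2\mu^2\delta$. After at most $n_0$ steps, and a change of variables of size $\lesssim\mu^2$, the Hamiltonian is

$$\mu\kappa\bar{\mathcal E}+R_2,\qquad \bar{\mathcal E}=\mathcal E+\mu\bar R(p,q,\sigma),\qquad \bar R\lesssim1,\qquad R_2\lesssim\mu^{n_0}.$$

Consequently, for $|q|\le\pi$,

$$\frac{d\bar{\mathcal E}}{d\tau}\lesssim\Gamma\Big|\frac{d\sigma}{d\tau}\Big|+\mu^{n_0}.$$

The right side has integral $\lesssim\Gamma$ over the sweep.

Define the *core* of the bucket by $\bar{\mathcal E}<1-\rho$ and $|q|<\pi$. Since $\Gamma g\ll\rho$, its boundary is a closed curve on which $|\nabla\bar{\mathcal E}|\ge c\rho^{1/2}$. Its leak during the whole sweep is $\lesssim\Gamma\rho^{-1/2}$. The pendulum separatrix encloses area $16$, so the core has measure $8/\pi+O(\rho^{1/2})$ at all times. The envelope $a(\omega)$ was chosen to make this value independent of depth.

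### A bucket passes an edge of the slice

On $|\kappa P|\le2/3$ we remove the term $\kappa\mu^2PF_q$ from (17). The generating function is $\mu^2\chi$, where

$$\chi_\tau+\kappa P\chi_q=-\kappa PF_q.$$

For $|k|=1$ we have $|l|\ge1$, and for $|k|\ge2$ we have $|l|\ge|k|j/4\ge|k|$. Every divisor therefore satisfies $|l+k\kappa P|\ge|l|/3$. Thus $\chi\lesssim1$, together with its derivatives in $(P,q,\sigma)$, and the new remainder is again $\lesssim\mu^4$.

While one bucket passes, $\sigma$ changes by $\lesssim\delta$, so we may freeze $\kappa$ and $g$ and absorb the difference in the remainder. In the time $t'=\kappa\mu\tau$, the Hamiltonian is then $\mathcal E$ plus a term with gradient $\lesssim\mu^2$.

Assign to the edge a nominal depth $d$ and put $w=(d-I_j)/(s\delta\mu)$. At fixed $d$, $w$ increases at the rate $\Gamma g$, up to a negligible relative error $\lesssim\delta$. Let

$$f_0(q,w)=\pm\sqrt{2(E'+\cos q)}$$

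be the rotating pendulum orbit with mean value $w$. We use it only when $E'\ge1+\rho$. Let $Y$ be the zero-mean primitive in $q$ of $\partial_wf_0-1$, and represent the edge by

$$p=f_0+f_1,\qquad f_1=-\Gamma gY/f_0.$$

The terms of order $1$ and of order $\Gamma$ in (5) cancel. What remains is $\Gamma g\,\partial_wf_1+f_1\partial_qf_1$, plus a term $\lesssim\mu^2$.

For $E'\le2$, we have $|f_0|\ge\sqrt{2\rho}$ and $dE'/dw=1/\langle f_0^{-1}\rangle$. The explicit terms are then $\lesssim\Gamma^2\rho^{-3}$. For $E'\ge2$ they are $\lesssim\Gamma^2w^{-4}$, because $f_0=w+w^{-1}\cos q+O(w^{-3})$. Since $|w|\lesssim1/\mu$, the leak during the passage is

$$\lesssim\Gamma\rho^{-3}+\mu/\Gamma\lesssim\mu^{1/5}.$$

When the edge reaches $E'=1+\rho$ on the side $p<0$, we replace it by the corresponding curve on the side $p>0$. This increases $w$ by $8/\pi+O(\rho^{1/2})$. The region jumped over differs from the core by measure $\lesssim\rho^{1/2}=\mu^{1/20}$.

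Midway between two resonances we change to the variables of the next tone. Both descriptions of the edge lie within $\lesssim\mu$ of the circle $I=d$ in the variable $p$, so this costs $\lesssim\mu$.

### Result of the sweeps

We apply the leak estimate to the region between the two edges, with all the cores removed. At the start and the end of the sweep the cores lie outside the slice. Each tone moves each edge deeper by $(8/\pi)s\delta\mu$, and all the associated errors have relative size $\lesssim\mu^{1/20}$.

On entering and leaving the comb, we move the edge across the frequency gap $\mu^2$ that (16) does not cover. This costs $\lesssim\mu^2s$ in the original units. One sweep therefore translates the slice by

$$\Delta=\frac8\pi Ns\delta\mu,\qquad \mu s\lesssim\Delta\lesssim\mu s,$$

with error $\lesssim\mu^{1/20}\Delta$. The leaks of the well and of the deeper sets obey the same bound.

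A push consists of $\lfloor(r-s)/\Delta\rfloor\lesssim1/\mu$ sweeps. Their accumulated error is $\lesssim\mu^{1/20}s$, which is $o(\eta s)$. The discarded margins add $O(\eta s)$. This proves the stated properties of the push. Its duration is

$$\lesssim\mu^{-7/2}\delta^{-2}=\mu^{-7/2}\varepsilon^{-4/3}s. \tag{18}$$

## VII. Reversal of the whole well

Put $s_i=(1-\eta)Am^{-i}$, and let $n$ be the last index with $s_n\ge\varepsilon^{4/3-\gamma}$. Then $n=O(\sqrt L)$. We define recursively an operation $\mathcal X_i$ that exchanges the top layers of thickness $s_i$.

The operation $\mathcal X_n$ is the loop (12). For $i<n$, the operation $\mathcal X_i$ takes $r=s_i,\ s_i-s_{i+1},\dots,s_{i+1}$ in this order. For each of these $m$ values it applies $\mathcal X_{i+1}$ and then pushes the top layer of thickness $s_{i+1}$ to $r-s_{i+1}<I<r$.

First disregard the errors. Just before each push, a well contains its own original material between the top layer and depth $r$. All material received earlier lies at depth $r$ or more. The push places the newly received layer directly above it. Any rearrangement above the moving slice involves only the well's own material and is harmless. After $m$ rounds, the layer of thickness $s_i$ has been replaced. Thus $\mathcal X_0$ exchanges the wells, apart from their bottom parts of measure $\eta A$.

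At every stage, the received material in this ideal process occupies $O(n)$ depth intervals. A loop or push of thickness $s_i$ therefore maps the ideal configuration to the next one with error $O(n\eta s_i)$. There are $m^i$ pushes of thickness $s_i$ and $m^n$ loops. Since $m^is_i\le A$, the total error is

$$O(n^2\eta)=O(1/L).$$

By (18), the pushes at each level last $\lesssim\mu^{-7/2}\varepsilon^{-4/3}$ in total. The loops last $3m^n/\mu=o(\varepsilon^{-4/3})$. As $\mu^{-7/2}=\varepsilon^{-7\gamma/40}$, the full duration is at most $\varepsilon^{-4/3-\gamma}$ for small $\varepsilon$.

It remains to realize the field in the $x$–$y$ plane. By (13) and (15), each loop or sweep changes $\alpha$ by $o(\varepsilon)$ at every instant of its duration. The sign of $h_2$ is free in each of them. We choose it so that the net change opposes the angle already accumulated. Then $\alpha=o(\varepsilon)$ throughout, and (4) gives $|\mathbf b|\le\varepsilon$. Returning to the laboratory frame changes the wells by measure $o(\varepsilon)$. This proves Result A.

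## VIII. Conclusions

For every fixed $\lambda>1$ and $0<\beta<1$, the shortest time in which a field of amplitude $\varepsilon$ transfers a fraction $\beta$ of one well to the other satisfies

$$c\,\varepsilon^{-4/3}\le T_{\min}\le\varepsilon^{-4/3-o(1)}.$$

The waveform does not depend on the initial state. Any ensemble with a bounded density in one well, including a thermal one, is reversed with probability $1-O(1/\ln\varepsilon^{-1})$. The probability $1/2$ found in [1] is thus a feature of the chaotic protocol and not a limit set by the separatrix. Reversing an ensemble does, however, take longer than the time $1/\varepsilon$ needed for a single spin [2].

A factor $\varepsilon^{-o(1)}$ remains between the two bounds. The construction uses both transverse field components and assumes that $\lambda$ is known. The results are asymptotic statements about the undamped classical model. We have not optimized the constants, and we make no quantitative claim for a quantum spin as small as $S=10$.
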